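# The sharp large-inventory ratio for Bayesian online assortment of reusable resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Niazadeh and Saberi gave a policy for Bayesian online assortment of reusable resources that earns a $1-O(\sqrt{\log c/c})$ fraction of the expected LP, where $c$ is the smallest inventory. They asked whether the logarithm can be removed. We remove it and determine the leading constant. In their full model the optimal ratio is $1-\sqrt{2/(\pi c)}\pm O(c^{-2/3}\log c)$, and a polynomial-time policy attains it. We also show that a loss of order $1/\sqrt c$ is unavoidable in polynomial time even against the optimal online policy, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

## 1. Introduction

### Model

We use the model of [FNS]. Product $i$ has $c_i$ units, and $c=\min_i c_i$. In each period $t=1,\dots,T$ a customer arrives with a type $z$, drawn independently from a known distribution $F_t$. The platform sees $z$ and offers a set $S\in\mathcal S$ of products in stock.

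The customer rents $i\in S$ with probability $\phi^z(S,i)$ and pays $r_i^z\ge0$. She holds the unit in periods $t,\dots,t+d-1$, where $d\ge1$ is drawn independently with $\Pr(d>s)=\bar G_i^z(s)$. The platform learns $d$ when the unit returns. Only Theorem 3 depends on this last convention.

As in [FNS], $\mathcal S$ is downward closed, adding a product to $S$ does not raise the choice probability of another product, and an oracle solves the one-period assortment problem. The *expected LP* is

$$
\begin{aligned}
\mathrm{LP}=\max_{y\ge0}\ &\sum_{t,z,S,i}F_t(z)\,y_{S,t,z}\,\phi^z(S,i)\,r_i^z\\
\text{s.t. }&\sum_{e\le t}\sum_{z,S}F_e(z)\,y_{S,e,z}\,\phi^z(S,i)\,\bar G_i^z(t-e)\le c_i\quad\forall i,t,\qquad \sum_S y_{S,t,z}=1\quad\forall t,z .
\end{aligned}
$$

Its value is at least the expected revenue $\mathrm{OPT}$ of the optimal online policy [FNS, Proposition 1].

Write $E_c(a)=\sum_{k=0}^c a^k/k!$, and let $B_c=c^c/(c!\,E_c(c))$ be the Erlang blocking probability at critical load. It decreases in $c$, because $1/B_c=\sum_{j=0}^c\prod_{k<j}(1-k/c)$. By Stirling's formula and the Berry–Esseen theorem, $B_c=\sqrt{2/(\pi c)}+O(1/c)$.

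### Previous results

- **The general model.** Rusmevichientong, Sumida and Topaloglu [RST] obtained $\mathrm{OPT}/2$; see also [BM]. The main theorem of [FNS] gives the ratio $\max\{1/2,\ 1-O(\sqrt{\log c/c})\}$ against LP.
- **Products that never return.** The ratio $1-1/\sqrt{c+3}$ is achievable [Al, FNS]. Jiang, Ma and Zhang [JMZ] found the tight ratio for the underlying $c$-unit selection problem.
- **Stationary arrivals.** Aminian, Niazadeh and Nuti [ANN1] obtained the ratio $1-B_c$ for reusable resources, for the long-run average reward under *homogeneous Poisson* arrivals.
- **Hardness.** For unit inventories, approximating OPT within some constant factor is PSPACE-hard [PPSW].

Another manuscript of Aminian, Niazadeh and Nuti [ANN2] is cited in [CWZZ] for sharp large-capacity guarantees. We have not had access to it, and it may overlap with Theorems 1 and 2. By Theorem 1(b), no guarantee against LP in this model can have a better leading constant than ours.

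### Results

**Theorem 1 (main).**

(a) There are absolute constants $C,c_0$ and a polynomial-time policy whose expected revenue on every instance with $c\ge c_0$ is at least
$$\Big(1-\sqrt{\tfrac{2}{\pi c}}-C\,\frac{\log c}{c^{2/3}}\Big)\,\mathrm{LP}.$$

(b) For every $c$, no policy guarantees more than $(1-B_c)\,\mathrm{LP}=\big(1-\sqrt{2/(\pi c)}+O(1/c)\big)\mathrm{LP}$.

Part (a) assumes nothing about the horizon, the number of products, stationarity, the demand probabilities or the durations. Part (b) is the classical Erlang example, proved here for completeness.

The constants $C,c_0$ are large. The next bound is explicit for every $c$.

**Theorem 2.** Let $\varepsilon\in(0,1]$ satisfy $\sum_zF_t(z)\max_S\phi^z(S,i)\le\varepsilon$ for all $i,t$. A polynomial-time policy has ratio at least
$$\frac{1-e^{-\varepsilon(1-B_c)}}{\varepsilon}\ \ge\ 1-B_c-\frac\varepsilon2$$
against LP. As $\varepsilon\to0$, the best possible ratio tends to exactly $1-B_c$.

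This limit is $0.785$ at $c=10$ and $0.924$ at $c=100$, where [FNS] gives $0.5$ and $0.73$. Every instance satisfies the hypothesis with $\varepsilon=1$. The bound then exceeds $1/2$ for all $c\ge5$, whereas that of [FNS] does so from $c=18$.

**Theorem 3.** There is $\delta>0$ such that the following holds for every sufficiently large fixed $c$. It is NP-hard to approximate OPT within a factor $1-\delta/\sqrt c$ when all inventories equal $c$. No polynomial-time policy guarantees $(1-\delta/\sqrt c)\,\mathrm{OPT}$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The motivating question of [FNS] is how close a polynomial-time policy can come to OPT. Under this complexity assumption, Theorems 1 and 3 give the answer $1-\Theta(1/\sqrt c)$. We leave open whether exactly $1-B_c$ is attainable against LP when demand probabilities are large.

## 2. Reduction to one product

A *stream* for capacity $c$ consists of independent random sequences $X_e=(X_e(t))_{t\ge e}$, for $e=1,\dots,T$. Each is $\{0,1\}$-valued and nonincreasing. The means $q_e(t)=\mathbb E X_e(t)$ are known and satisfy
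$$\sum_{e\le t}q_e(t)\le c\qquad\text{for all }t .$$
Think of $X_e(t)=1$ as saying that request $e$, if allowed in, holds a unit in period $t$. By monotonicity, whenever $q_e(t-1)>0$,
$$\Pr\big(X_e(t)=1\mid X_e(e),\dots,X_e(t-1)\big)=X_e(t-1)\,\frac{q_e(t)}{q_e(t-1)} .\tag{1}$$

A *gate* is an algorithm whose private randomness is independent of the stream. In period $t$, having seen $X_e(s)$ for $e<t$ and $s\le t$, it outputs $O_t\in\{0,1\}$. It may *open* ($O_t=1$) only if
$$L_t:=\sum_{e<t}O_eX_e(t)<c .$$

**Lemma 1.** Suppose that for each $i$ and each stream for capacity $c_i$, a polynomial-time gate has $\Pr(O_t=1)\ge\alpha$ whenever $q_t(t)>0$. Then a polynomial-time policy earns at least $\alpha\,\mathrm{LP}$.

*Proof.* We use two results of [FNS, Propositions 2 and 3].

- An optimal $y$ with polynomial support can be computed in polynomial time.
- Given $z$ and $\bar S\subseteq\hat S\in\mathcal S$, one can sample in polynomial time a subset of $\bar S$ such that, if it is offered, each $i\in\bar S$ is chosen with overall probability exactly $\phi^z(\hat S,i)$.

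Run one gate for each product $i$, with
$$q_e(t)=\sum_{z,S}F_e(z)\,y_{S,e,z}\,\phi^z(S,i)\,\bar G_i^z(t-e).$$
In period $t$, first query the gates. Then observe $z$ and draw $\hat S$ from $y_{\cdot,t,z}$. Let $\bar S$ be the set of products in $\hat S$ with open gates, and offer the sampled subset of $\bar S$.

If gate $i$ is open, let its $X_t(s)$ indicate that customer $t$ rents $i$ and holds it in period $s$. If it is closed, simulate $X_t$ independently with means $q_t(s)$.

Condition on all private randomness of the gates and on all earlier periods, including the complete earlier sequences. This determines which gates are open. In both cases $X_t$ has conditional means $q_t(s)$, and the means determine the law of a monotone binary sequence. So each gate receives a stream independent of its private randomness.

Its $L_t$ is the true number of units out, so only products in stock are offered. The expected revenue from $i$ in period $t$ is the corresponding LP term times the probability that gate $i$ is open. ∎

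## 3. Proof of Theorem 1(b)

Take one product with fee 1. In each period, with probability $\varepsilon$, the customer rents it if it is offered. Durations are geometric with mean $c/\varepsilon$. Always offering is LP-feasible, so $\mathrm{LP}=\varepsilon T$.

The greedy policy, which offers whenever it can, is optimal. To see this, couple it with any other policy so that they face the same customers and their $j$-th rentals have the same duration. Suppose greedy's first $j-1$ rentals start no later than the other policy's. Then they also end no later. So greedy starts its $j$-th rental no later than the other policy does.

Under greedy, the number of units out is a Markov chain with transition matrix $I+\varepsilon Q+O(\varepsilon^2)$. Here $Q$ is the generator on $\{0,\dots,c\}$ with birth rate 1 and death rate $k/c$ in state $k$. Its unique stationary law is proportional to $c^k/k!$. Letting $T\to\infty$ and then $\varepsilon\to0$, the fraction of LP earned tends to $1-B_c$. ∎

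## 4. Proof of Theorem 2

The gate maintains a simulated state with a prescribed product-form law, as in [ANN1]. The law is the truncated Poisson law of the modified-offered-load approximation [MW]. Dummy demand keeps the total load constant, which makes this law exact.

The state is a multiset of at most $c$ *tokens*, each labelled by a period or by the dummy label 0. For masses $x=(x_0,x_1,\dots)$ with sum $c$, define a law on the token counts by
$$\Pi_x(n)=\frac1{E_c(c)}\prod_e\frac{x_e^{n_e}}{n_e!},\qquad |n|\le c .$$

**Transfers.** A *transfer* from label $e$ to label $g$ lowers $x_e$ and raises $x_g$ at unit speed. Meanwhile each $e$-token dies at rate $1/x_e$. New $g$-tokens arrive at rate 1 and are admitted if $|n|<c$.

A transfer keeps the state distributed as $\Pi_x$. Indeed, the derivative of $\Pi_x(n)$ is $\Pi_x(n-1_g)-\Pi_x(n-1_e)$. These two terms are the inflow to $n$ by arrivals and the outflow by deaths. The inflow by deaths and the outflow by arrivals both equal $\Pi_x(n)\mathbf 1\{|n|<c\}$, and cancel. So the forward equation holds.

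**The gate.** Start with all mass on label 0 and a state drawn from $\Pi_x$. Each request with $O_eX_e(t)=1$ will be tied to a live $e$-token.

In period $t$, first transfer mass $q_e(t-1)-q_e(t)$ from each $e<t$ to label 0. An $e$-token survives with probability $q_e(t)/q_e(t-1)$. By (1), we may let a tied token die exactly when its request ends, drawing its death time from the conditional law.

Next, mass $p=q_t(t)$ is to be transferred from label 0 to label $t$. If $p=0$, stay closed. Otherwise:

1. Sample a run $\mathcal R$ of this transfer conditioned on at least one arrival.
2. Toss a coin with heads probability $(1-e^{-p})/p$. Open if the coin is heads and $\mathcal R$ admits a token.
3. If the coin is heads and $X_t(t)=1$, carry out $\mathcal R$ and tie one admitted token, if any, to request $t$. Otherwise carry out a run with no arrivals.

The run $\mathcal R$ is used with probability $1-e^{-p}$, independently of $\mathcal R$ and of the state. So the transfer has the correct law. If $L_t=c$, all $c$ tokens are tied, $\mathcal R$ admits nothing, and the gate is closed.

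Finally, $p\Pr(O_t=1)$ is the probability that a $t$-token is present after the transfer. This equals $1-E_c(c-p)/E_c(c)$. For $a\le c$ we have $(\log E_c)'(a)=1-a^c/(c!\,E_c(a))\ge1-B_c$. Hence
$$\Pr(O_t=1)\ge\frac{1-e^{-p(1-B_c)}}{p}.$$
The right side decreases in $p\le\varepsilon$ and increases in $c$, so Lemma 1 gives the ratio. The instances of Section 3 show that the limit is tight. ∎

## 5. Proof of Theorem 1(a)

The gate above loses a constant factor when $p$ is large, because a request is often represented by no token or by several. We now give each request a single *shadow value*. It normally equals $X_e(t)+q_e(t)Y_e$ for a random sign $Y_e$, which has the mean and variance of a Poisson variable.

We keep the shadow values distributed as a product law tilted by a smooth barrier just below $c$. Rare "detachments" from the true value make this law exact at every step, so no error accumulates over the horizon. We run two shadows with opposite signs, and the artificial noise cancels in their average.

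Throughout, $C$ denotes absolute constants and $c$ is sufficiently large. Set
$$\beta=\epsilon_0c^{-1/3},\qquad J=\lceil\log_2c\rceil,\qquad w=64J/\beta,\qquad b=c-5w .$$
The absolute constant $\epsilon_0\in(0,1]$ is chosen in Lemma 4. The constants in Lemma 3 do not depend on it.

### 5.1 A smooth barrier

Call a positive smooth function $g$ on $\mathbb R$ *$a$-flat* if $|g^{(j)}|\le a^jg$ for all $j\ge1$. By Leibniz's rule, the product of an $a$-flat and an $a'$-flat function is $(a+a')$-flat.

**Lemma 2.** There is a symmetric random variable $\Xi$ with a $(\beta/2)$-flat density $f$ such that $\Pr(\Xi>w)\le c^{-2}$.

*Proof.* Let
$$k(z)=\frac{z-\sin z}{z^3}=\frac12\int_0^1(1-s)^2\cos(sz)\,ds .$$
For $|z|\le2$ we have $k\ge\frac16-\frac{z^2}{120}\ge\frac2{15}$ and $|k^{(j)}|\le\frac16$.

For $|z|\ge2$ we have $\frac1{2z^2}\le k\le\frac2{z^2}$. For $j\ge1$ put $P(s)=s^j(1-s)^2$. Two integrations by parts give
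$$|k^{(j)}(z)|\le\frac{|P'(0)|+\int_0^1|P''|}{2z^2}\le\frac{8/(j+1)}{2z^2}\le\frac2{z^2}.$$
So $k$ is 4-flat, and the density $f(z)\propto k(8z/w)^J$ is $(\beta/2)$-flat. Also
$$\Pr(\Xi>w)\le\frac{\int_8^\infty(2/z^2)^J\,dz}{4\,(2/15)^J}=\frac{2\,(15/64)^J}{2J-1}\le4^{-J}\le c^{-2}.\qquad∎$$

The barrier is $h(z)=\Pr(b+\Xi>z)$. Since $f(z)=-\int_z^\infty f'\le\frac\beta2\int_z^\infty f$, both $h$ and $-h'$ are $(\beta/2)$-flat.

For a power series $\varphi(\lambda)=\sum\varphi_j\lambda^j$, put $\|\varphi\|=\sum|\varphi_j|\beta^j$. This norm is submultiplicative. If $\|\varphi\|<\infty$, define $\varphi(\partial)g=\sum\varphi_jg^{(j)}$ on the space of smooth $g$ with $\sup_j\beta^{-j}\|g^{(j)}\|_\infty<\infty$.

This space contains $h$ and is preserved by these operators. Products of series act by composition. By Taylor's theorem, $e^{u\partial}g(z)=g(z+u)$. With $\psi(\lambda)=\lambda+\lambda^2/2$ and $G_m\sim N(m,m)$, it follows that
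$$e^{m\psi(\partial)}g(z)=\mathbb E\,g(z+G_m)\qquad(m\ge0).$$

### 5.2 The base law of one request

A request of mass $q\in(0,1]$ has six states, each with a value $u$:

- four *attached* states $(x,y)\in\{0,1\}\times\{\pm1\}$, with value $x+qy$;
- two *detached* states, with values $-2q$ and $3$.

For $v\in[-2q,3]$, let $\mathrm{Round}_q(v)$ be the random detached state with mean value $v$. Let $Q_q$ be the law of $(x,y)$ when $x$ is Bernoulli$(q)$ and $y$ is an independent uniform sign. Put
$$\eta=6\beta,\qquad\theta_q(x)=1-\eta(3-q-x).$$
The *base law* $P_q$ is sampled as follows. Draw $(x,y)\sim Q_q$ and keep it with probability $\theta_q(x)$. Otherwise replace it by $\mathrm{Round}_q(x+qy)$. Define
$$M_q(\lambda)=\mathbb E_{P_q}e^{\lambda u},\qquad \Gamma_{q,x,y}(\lambda)=e^{\lambda(x+qy)}/M_q(\lambda).$$

**Lemma 3.** We have $\log M_q=q(\psi+R_q)$, where, writing $R_q'=\partial_\lambda R_q$,
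$$\|R_q\|+\|\partial_qR_q\|\le C\beta^3,\qquad\|R_q'\|+\|\partial_qR_q'\|\le C\beta^2 .$$
Moreover,
$$\|\Gamma_{q,x,y}-1\|\le4\beta,\qquad\|\Gamma_{q,x,y}-\Gamma_{q',x',y}\|\le4\beta\,(|q-q'|+|x-x'|).$$

*Proof.* Regard $\eta$ as a free variable. The formula for $M_q(\lambda)$ is analytic in $(q,\eta,\lambda)$ for $q\ne-3/2$. It equals 1 when $\lambda=0$ and when $q=0$. Hence $q^{-1}\log M_q(\lambda)$ is analytic in a complex neighbourhood of the compact set $[0,1]\times[0,\frac13]\times\{0\}$. By Cauchy's estimates, its coefficient of $\lambda^j$ and the $q$-derivative of that coefficient are at most $C^j$ in absolute value.

Under $Q_q$, the value $x+qy$ has mean $q$ and variance $q(1-q)+q^2=q$. Rounding preserves the mean and adds the variance
$$\eta\,\mathbb E_{Q_q}\big[(3-q-x)(u+2q)(3-u)\big]=\eta\,q\,v(q),$$
where $v$ is a fixed polynomial. So $R_q$ equals $\frac12\eta v(q)\lambda^2$ plus terms of degree at least 3. With $\eta=6\beta$, this gives the bounds on $R_q$.

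Next, $\log\Gamma_{q,x,y}=\lambda(x+q(y-1))-q(\lambda^2/2+R_q)$. Its norm is at most $3\beta$, and it is $3\beta$-Lipschitz in each of $q$ and $x$. Exponentiating gives the remaining bounds. ∎

### 5.3 The joint law

Let $\mathbf q=(q_e)$ be a finite vector of masses with slack $m=c-\sum q_e\ge0$. A *configuration* $\sigma$ assigns a state to each coordinate, and $Z(\sigma)$ is the sum of their values. Define
$$\Psi=e^{c\psi(\partial)}h,\qquad H_{\mathbf q}=\Big(\prod_eM_{q_e}(\partial)^{-1}\Big)\Psi,\qquad\mu_{\mathbf q}(\sigma)=\frac{H_{\mathbf q}(Z(\sigma))}{\Psi(0)}\prod_eP_{q_e}(\sigma_e).$$

**Lemma 4.** For a suitable absolute constant $\epsilon_0$:

(a) $H_{\mathbf q}$ is positive, decreasing and $\beta$-flat.

(b) $\mu_{\mathbf q}$ is a probability law. Summing out coordinate $e$ gives $\mu_{\mathbf q_{-e}}$, where $\mathbf q_{-e}$ omits that coordinate.

(c) Let $\ell=-H_{\mathbf q}'(Z)/H_{\mathbf q}(Z)\in[0,\beta]$. Under $\mu_{\mathbf q}$,
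$$\mathbb E\,\ell\le\frac1{\sqrt{\pi c/2}-5w},\qquad\Pr(Z>c-3w)\le Cc^{-2}.$$

*Proof.* (a) Let $\Phi=\exp(-\sum q_eR_{q_e})$ and $g=\Phi(\partial)h$. Then $H_{\mathbf q}(z)=\mathbb E\,g(z+G_m)$. By Lemma 3, $\|\Phi-1\|\le e^{Cc\beta^3}-1=e^{C\epsilon_0^3}-1$. Choose $\epsilon_0$ so that this is at most $1/3$. Flatness of $h$ and $-h'$ gives
$$|g-h|\le h/3,\qquad|g'-h'|\le|h'|/3,\qquad|g^{(j)}|\le\tfrac43(\beta/2)^jh\le\beta^jg\quad(j\ge1).$$
So $g$ is positive, decreasing and $\beta$-flat. Averaging translates preserves these properties.

(b) We have $\mathbb E_{P_{q_e}}H_{\mathbf q}(z+u)=M_{q_e}(\partial)H_{\mathbf q}(z)=H_{\mathbf q_{-e}}(z)$. Summing out all coordinates leaves $\Psi(0)/\Psi(0)=1$.

(c) The same computation applied to $H_{\mathbf q}'$ gives $\mathbb E\,\ell=-\Psi'(0)/\Psi(0)$. Now $\Psi(z)=\Pr\big(\Xi-(G_c-c)>z+5w\big)$. The variable $\Xi-(G_c-c)$ is symmetric, with density at most $(2\pi c)^{-1/2}$. Hence
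$$-\Psi'(0)\le(2\pi c)^{-1/2},\qquad\Psi(0)\ge\tfrac12-5w(2\pi c)^{-1/2}\ge\tfrac14 .$$
This proves the first bound. Since $H_{\mathbf q}$ decreases and $c-3w=b+2w$,
$$\Pr(Z>c-3w)\le4H_{\mathbf q}(b+2w)\le\tfrac{16}3\big(\Pr(\Xi>w)+\Pr(G_m<-w)\big).$$
Finally $\Pr(G_m<-w)\le e^{-2w}\,\mathbb Ee^{-2G_m}=e^{-2w}$. ∎

**The conditional law of one coordinate.** Fix all coordinates except $e$. Let $z$ be the sum of their values and let $H=H_{\mathbf q_{-e}}$. Define
$$\langle\varphi\rangle=\frac{\varphi(\partial)H(z)}{H(z)} .$$
This linear functional does not depend on the mass or state of $e$. It satisfies $\langle1\rangle=1$ and, by flatness, $|\langle\varphi\rangle|\le\|\varphi\|$.

By Lemma 4(b), if $e$ has mass $q$, its conditional law is $\pi_q(\sigma)=P_q(\sigma)\langle e^{\lambda u(\sigma)}/M_q\rangle$. On attached states this reads
$$\pi_q(x,y)=Q_q(x,y)\,W_q(x,y),\qquad W_q(x,y):=\theta_q(x)\langle\Gamma_{q,x,y}\rangle .\tag{2}$$
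The conditional mean value is
$$\mathbb E_{\pi_q}u=\langle M_q'/M_q\rangle=q\,\nu_q,\qquad\nu_q:=1+\langle\lambda\rangle+\langle R_q'\rangle .\tag{3}$$

Let $q'\le q$ and $x'\le x$, and put $D=(q-q')+(x-x')$. We have $1-\theta_q(x)\in[6\beta,18\beta]$ and $\theta_q(x)-\theta_{q'}(x')=6\beta D$. Together with Lemma 3, this gives
$$2\beta\le1-W_q(x,y)\le22\beta,\qquad\beta D\le1-\frac{W_{q'}(x',y)}{W_q(x,y)}\le22\beta D ,\tag{4}$$
$$|\nu_q-1-\langle\lambda\rangle|\le C\beta^2,\qquad|\nu_q-\nu_{q'}|\le C\beta^2(q-q').\tag{5}$$

### 5.4 A shadow with exactly this law

A *shadow* uses independent uniform signs $y_e$ and stores a configuration, initially empty. In period $t$ it does the following.

1. For each stored $e<t$ in turn, it performs an *ageing step* from mass $q=q_e(t-1)$ to $q'=q_e(t)$. If $q'=q$, nothing changes. If $q'=0$, the coordinate is deleted.
2. It records the current $Z$ and $\ell$ as $Z_t$ and $\ell_t$.
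3. Once $X_t(t)$ is seen, it performs an *arrival step* for $e=t$ with mass $q'=q_t(t)$, provided $q'>0$.

We now define the arrival steps and the ageing steps with $0<q'<q$. Brackets refer to the other stored coordinates.

If $e$ is already detached with value $u$, its new state is $\mathrm{Round}_{q'}(uq'/q)$.

Otherwise put $x'=X_e(t)$ and $y=y_e$. In an ageing step the old state is $(x,y)$ with $x=X_e(t-1)$. Define $\kappa$ and $a$ as follows.

| step | $\kappa$ | $a$ |
|---|---|---|
| arrival | $1-W_{q'}(x',y)$ | $\nu_{q'}-1$ |
| ageing | $1-W_{q'}(x',y)/W_q(x,y)$ | $(\nu_{q'}-\nu_q)/\pi_q(\text{attached})$ |

With probability $1-\kappa$, the new state is $(x',y)$. With probability $\kappa$, the request *detaches* and its new state is
$$\mathrm{Round}_{q'}\big(x'+q'y+q'a/\kappa\big).$$

This is well defined. By (2) and (4), $0<\kappa<1$ and $\pi_q(\text{attached})\ge1/2$. By (4) and (5), an arrival step has $|a|\le2\beta\le\kappa$, and an ageing step has $|a|\le C\beta^2(q-q')\le\kappa$. So the argument of $\mathrm{Round}_{q'}$ lies in $[-2q',3]$.

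**Lemma 5.** After every step, the configuration has law $\mu_{\mathbf q}$ for the current masses $\mathbf q$.

*Proof.* The masses always sum to at most $c$. We use induction on the steps. Deletions are covered by Lemma 4(b). For any other step, condition on the other coordinates. We must show that the new state has law $\pi_{q'}$.

The two detached states have distinct values. It therefore suffices to check the four attached probabilities and the mean value.

In an arrival step, $(x',y)\sim Q_{q'}$ independently of the configuration. The attached probabilities are $Q_{q'}W_{q'}$, and the mean is $q'+q'a=q'\nu_{q'}$. These agree with (2) and (3).

In an ageing step, the old state has law $\pi_q$. The configuration depends on $X_e$ only through its past. So by (1), given the whole configuration, an attached request has $\Pr(x'=1)=xq'/q$. This transition maps $Q_q$ to $Q_{q'}$. The new probability of $(x',y)$ is therefore
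$$\sum_xQ_q(x,y)\,W_q(x,y)\,\Pr(x'\mid x)\,\frac{W_{q'}(x',y)}{W_q(x,y)}=Q_{q'}(x',y)\,W_{q'}(x',y).$$
Given an old state of value $u$, the new mean value is $uq'/q$, plus $q'a$ if the old state was attached. The overall mean is $q'\nu_q+q'a\,\pi_q(\text{attached})=q'\nu_{q'}$. ∎

### 5.5 The shadow tracks the stream

We use Freedman's inequality [Fr] in the following form. Let $|D_j|\le4$ be adapted to a filtration $(\mathcal G_j)$, and let $V=\sum_j\mathbb E[D_j^2\mid\mathcal G_{j-1}]$. Then
$$\Pr\Big(\sum_j\big(D_j-\mathbb E[D_j\mid\mathcal G_{j-1}]\big)\le-s,\ V\le v\Big)\le\exp\Big(-\frac{s^2}{2v+16s}\Big).\tag{6}$$
We have $w^2/(\beta c)\ge J^2$ and $w\ge c^{1/3}$. So for $s=w/2$, $v=C\beta c$ and large $c$, the right side is at most $c^{-2}$.

Fix $t$ and write $\bar q_e=q_e(t)$. Sums over $e$ below run over $e<t$ with $\bar q_e>0$. All other $e<t$ have $X_e(t)=0$ almost surely.

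**Lemma 6.** With probability at least $1-2c^{-2}$,
$$Z_t\ge\sum_e\big(X_e(t)+\bar q_ey_e-\bar q_e\ell_e\big)-w .$$

*Proof.* Let $U_e$ be the value of $e$ counted in $Z_t$, and let $\Delta_e=U_e-X_e(t)-\bar q_ey_e$. Then $\Delta_e=0$ unless $e$ has detached. In all cases
$$|\Delta_e|\le\min\{4,\ U_e+X_e(t)+5\bar q_e\}.$$

Number the steps made before $Z_t$ is recorded. Let $D_j=\Delta_e$ if a request $e$ with $\bar q_e>0$ detaches at step $j$, and let $D_j=0$ otherwise. Thus $\sum_jD_j=\sum_e\Delta_e$.

Let $\mathcal G_j$ reveal everything used in the first $j$ steps. For every request $e$ that has detached by then, let it also reveal the entire future of $X_e$ and of the state of $e$. A detached state evolves by its own coins only. So this extra information does not affect (1), or the coins, for any request that has not yet detached.

*Conditional means.* Consider a step $j$ for a request $e$ that has not yet detached. Condition on $\mathcal G_{j-1}$, on $(x',y)$, and on detachment at this step. Then $U_e$ has mean $\bar q_e(x'/q'+y+a/\kappa)$, and $X_e(t)$ has mean $\bar q_ex'/q'$. So $\Delta_e$ has mean $\bar q_ea/\kappa$ and second moment at most $4\bar q_e(2x'/q'+7)$.

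Multiplying by $\kappa$ gives $\mathbb E[D_j\mid\mathcal G_{j-1}]=\bar q_ea$. By (5), the arrival step of $e$ has $a=-\ell_e+O(\beta^2)$, and its ageing steps have $\sum|a|\le C\beta^2$. Therefore
$$\sum_j\mathbb E[D_j\mid\mathcal G_{j-1}]\ge-\sum_e\bar q_e\ell_e-Cc\beta^2\ge-\sum_e\bar q_e\ell_e-w/2 .\tag{7}$$

*Conditional second moments.* By (4), the arrival step of $e$ contributes at most $C\beta\bar q_e$ to $V$. By (1), (4) and $(x-x')x'=0$, an ageing step contributes at most
$$C\beta\,\bar q_e\Big((q-q')+x\,\frac{q-q'}q\Big).$$
Hence $V\le C\beta\sum_e\bar q_e(1+A_e)$, where
$$A_e=\sum_{s=e+1}^tX_e(s-1)\Big(1-\frac{q_e(s)}{q_e(s-1)}\Big)$$
is the cumulative hazard of $X_e$. The $A_e$ are independent.

Each term of $A_e$ is at most 1. So $A_e>v+1$ requires surviving an initial sequence of steps of total hazard at least $v$, which has probability at most $e^{-v}$. Thus $\mathbb Ee^{A_e/2}\le2\sqrt e<4$, and Jensen's inequality gives $\mathbb Ee^{\bar q_eA_e/2}\le4^{\bar q_e}$. Consequently
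$$\Pr\Big(\sum_e\bar q_eA_e>6c\Big)\le4^ce^{-3c}\le c^{-2}.$$
Outside this event, $V\le C\beta c$. Now (6) and (7) prove the lemma. ∎

### 5.6 The gate

Draw independent uniform signs $Y_e$. Run two shadows on the same stream, one with $y_e=Y_e$ and one with $y_e=-Y_e$. Mark their quantities by $+$ and $-$. Lemmas 5 and 6 apply to each.

> In period $t$, put $\rho_t=\frac12(\ell_t^++\ell_t^-)$ and draw $\xi_t\sim\mathrm{Bernoulli}(\rho_t)$. Open if and only if $\xi_t=0$ and $L_t<c$.

We show that $L_t<c$ almost always holds. Fix $t$. Reveal all the shadows' private randomness, and then reveal the pairs $(X_e,\xi_e)$ in order of $e$, each $X_e$ in full.

The number $\rho_e\le\beta$ is determined before pair $e$ is revealed. So $\xi_eX_e(t)$ is conditionally Bernoulli with mean $\rho_e\bar q_e$, and these means sum to at most $\beta c$. By (6), with probability at least $1-c^{-2}$,
$$\sum_e\xi_eX_e(t)\ge\sum_e\rho_e\bar q_e-w .$$

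Now average the inequalities of Lemma 6 for the two shadows. The terms $\pm\bar q_eY_e$ cancel. Using also Lemmas 4(c) and 5, we get, with probability at least $1-Cc^{-2}$,
$$L_t\le\sum_e(1-\xi_e)X_e(t)\le\sum_e\big(X_e(t)-\rho_e\bar q_e\big)+w\le\frac{Z_t^++Z_t^-}2+2w\le c-w<c .$$
Therefore, by Lemma 4(c) again,
$$\Pr(O_t=0)\le\mathbb E\rho_t+Cc^{-2}\le\frac1{\sqrt{\pi c/2}-5w}+Cc^{-2}\le\sqrt{\frac2{\pi c}}+C\,\frac{\log c}{c^{2/3}} .\tag{8}$$

### 5.7 Running time

If $T\le c$, the gate can always open, so assume $c<T$. There are $O(T^2)$ steps. Each draws from at most three outcomes. Their probabilities are $O(1)$-Lipschitz functions of $O(1)$ brackets, because the division by $\kappa$ cancels and all other denominators are at least $1/2$.

By the integral formula for $k$, the characteristic function $\chi$ of $\Xi$ is the normalized $J$-fold convolution of $(1-w|s|/8)_+^2$. It is an explicit piecewise polynomial supported on $|s|\le\beta/8$. With $\Phi$ and $m$ as in Lemma 4, Fourier inversion gives
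$$\varphi(\partial)H(z)=\frac{\varphi(0)}2-\frac1{2\pi}\int\frac{\varphi(is)\,\Phi(is)\,e^{m\psi(is)+is(z-b)}-\varphi(0)}{is}\,\chi(s)\,ds .$$
Here $|z|\le3T$, $|e^{m\psi(is)}|\le1$ and $\|\Phi\|\le4/3$. For the series $\varphi$ that we use, the integrand is explicit, and its size and Lipschitz constant are polynomial in $T$. Riemann sums therefore give any inverse-polynomial additive accuracy in polynomial time.

It remains to control the denominator $H(z)$ of a bracket. The other coordinates have density $H(Z)/\Psi(0)$ with respect to a product law, so $\Pr(H(Z)\le T^{-4})\le4T^{-4}$. Outside such events, we compute every probability to within $T^{-4}$.

The implemented gate can thus be coupled to agree with the exact gate except with probability $O(T^{-2})$. This is absorbed in (8). It is always feasible, since it tests $L_t<c$ directly.

The right side of (8) decreases in $c$ for large $c$. Applying the gate to each product and using Lemma 1 proves Theorem 1(a). ∎

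## 6. Proof of Theorem 3

We use Petrank's theorem on bounded three-dimensional matching [Pe]. There are constants $\gamma>0$ and $K$ for which the following is NP-hard. The input is a family $\mathcal T$ of triples on $3m$ elements, with each element in between 1 and $K$ triples. One must distinguish two cases:

- **YES:** there are $m$ disjoint triples.
- **NO:** every disjoint subfamily has at most $(1-\gamma)m$ triples.

**The instance.** Let $N=\lfloor c/6\rfloor$. Create one product with $c$ units for each triple. Assortments have size at most one and types are deterministic. Each customer has a list of products and rents any offered product on her list.

- In phase 1, each element has $N$ *uncertain* customers, whose list is the set of triples containing that element. Each pays 1. With probability $1/2$ she returns the unit at the start of phase 2, and otherwise she never does.
- Also in phase 1, each product has $3N$ customers of its own who pay $1/2$ and never return the unit.
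- In phase 2, each product has $c-3N$ customers of its own who pay 1 and never return the unit.

**The value of OPT.** Nothing random is observed in phase 1, and it is optimal to serve as many customers as possible in phase 2. So an optimal policy is given by a fixed phase-1 assignment.

Say product $i$ receives $n_i\le3N$ uncertain customers and $f_i\le3N$ others. This always fits in its inventory. With $S_n\sim\mathrm{Bin}(n,\frac12)$, the product earns
$$n_i+\frac{f_i}2+c-3N-\mathbb E(S_{n_i}+f_i-3N)^+=c-\frac{3N}2+\frac{3n_i}4-\frac12\,\mathbb E\big|S_{n_i}-(3N-f_i)\big| .$$
The best $f_i$ makes the last expectation equal to $d(n_i)$, where $d(n)=\min_{j\in\{0,\dots,n\}}\mathbb E|S_n-j|$. Since $d(n+1)\le d(n)+\frac12$, it is optimal to serve every uncertain customer.

By the central limit theorem, $d(n)=\sqrt{n/(2\pi)}+o(\sqrt N)$ uniformly in $n\le3N$ as $c\to\infty$. Since $|\mathcal T|\le Km$,
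$$\mathrm{OPT}=V_0-\frac12\sqrt{\frac N{2\pi}}\,\big(\Lambda+o(1)\,m\big),\qquad\Lambda=\min\sum_i\sqrt{n_i/N}.$$
Here $V_0=|\mathcal T|(c-3N/2)+9mN/4=O(mc)$ is explicit, and the minimum is over assignments of all uncertain customers. The $o(1)$ term is uniform over instances.

**The gap.** By concavity, the minimum is attained by sending all customers of each element to a single triple. An element whose triple receives $k\in\{1,2,3\}$ elements then contributes $1/\sqrt k$ to $\Lambda$.

In the YES case, $\Lambda=\sqrt3\,m$. In the NO case, the triples that receive three elements are disjoint, so at least $3\gamma m$ elements have $k\le2$. Hence
$$\Lambda\ge\sqrt3\,m+3\gamma\,\big(2^{-1/2}-3^{-1/2}\big)\,m .$$

For all large $c$, the two cases are separated by a gap of $\Omega(m\sqrt c)$ around a computable threshold, while $\mathrm{OPT}=O(mc)$. This proves NP-hardness of approximation within $1-\delta/\sqrt c$ for a small absolute $\delta$.

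Finally, the expected revenue of a polynomial-time policy can be estimated to within an additive 1 by polynomially many simulations. For small enough $\delta$, a policy with ratio $1-\delta/\sqrt c$ would therefore distinguish the two cases in randomized polynomial time. ∎
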